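\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}

\title{Exponential VC-Dimension and Near-Linear-Time Diameter\\ in Three-Dimensional Unit-Cube Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the largest possible VC-dimension of the radius-$r$ neighbourhoods of a unit-cube graph in $\R^3$ is $2^{\Theta(r)}$.
The previous bounds, due to Zhang, were $\Omega(r^3)$ and $2^{2^{O(r)}}$.
In particular, the polynomial bound that Zhang asked for does not hold.
We also give a deterministic algorithm that decides whether $n$ unit cubes form a graph of diameter at most $\Delta$ in time $n(\log n)^{2^{O(\Delta)}}$.
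This is near-linear for every fixed $\Delta$, which was known only for $\Delta\le2$.
Finally, under the Strong Exponential Time Hypothesis, the exponent $2^{O(\Delta)}$ cannot be lowered to $2^{o(\Delta)}$, and the problem passes from almost linear to quadratic time at $\Delta=\Theta(\log\log n)$.
\end{abstract}

\section{Introduction}

A unit-cube graph has a vertex for each of $n$ closed axis-parallel unit cubes in $\R^3$ and an edge for each intersecting pair.
We study two questions about its balls of radius $r$: how rich a set system they form, and how quickly one can test that each of them contains every vertex.
The second question is the decision version of computing the diameter.

The two questions are linked by a line of work that turns bounds on VC-dimension into subquadratic diameter algorithms for planar objects~\cite{duraj,cgl,chanvc}.
For unit squares and a fixed threshold, Chan, Chang, Gao, Kisfaludi-Bak, Le, and Zheng~\cite{chanplane} went further and obtained time $n^{1+o(1)}$ by divide and conquer.

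Less is known in three dimensions.
Bringmann, Kisfaludi-Bak, K\"unnemann, Nusser, and Parsaeian~\cite{bringmann} showed that thresholds $\Delta=\Omega(\log n)$ conditionally require quadratic time.
Chan et al.~\cite{chanspace} solved threshold two in near-linear time and threshold three in time $\widetilde O(n^{2-1/13})$.
They conjectured that the VC-dimension is bounded for each fixed radius.
Zhang~\cite{zhang} proved the conjecture with the bound $2^{2^{O(r)}}$, constructed examples of VC-dimension $\Omega(r^3)$, and asked whether the truth is polynomial.
The same paper decides each fixed threshold in expected time $O_\Delta(n^{2-\varepsilon_\Delta})$, where $\varepsilon_\Delta$ is doubly exponentially small in $\Delta$.

\paragraph*{Our results.}
For a finite set $P\subset\R^3$ of centres, the graph $G(P)$ joins distinct $p,q\in P$ when $\|p-q\|_\infty\le1$.
Let $N^r[v]$ be the set of vertices at graph distance at most $r$ from $v$.
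The \emph{trace} of a set $F$ on $X$ is $F\cap X$.
A family \emph{shatters} $X$ if all subsets of $X$ occur as traces, and its VC-dimension is the maximum size of such an $X$.
As in~\cite{zhang}, let $f^*(r)$ be the supremum, over all finite $P$, of the VC-dimension of $\{N^r[v]:v\in P\}$.
Logarithms are binary.

\begin{theorem}\label{thm:vc}
We have $f^*(r)=2^{\Theta(r)}$.
More precisely, for every integer $r\ge1$,
\[
 2^r\le f^*(r)\le O(2^{44r}).
\]
\end{theorem}

Although the VC-dimension grows quickly, the polynomial part of the running time need not depend on the threshold at all.

\begin{theorem}\label{thm:diameter}
Given $n\ge4$ centres and an integer $\Delta\ge1$, a deterministic real-RAM algorithm computes $|N^\Delta[v]|$ for all vertices $v$ in time
\[
 n\,(\log n)^{2^{O(\Delta)}}.
\]
In particular, it decides whether $\diam(G(P))\le\Delta$ within this time.
\end{theorem}

The implied constant is absolute.
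Running the algorithm for $1,\ldots,\Delta$ also gives every eccentricity that is at most $\Delta$, and the number of pairs at each distance up to $\Delta$.
The theorem improves the bound of~\cite{chanspace} for threshold three and that of~\cite{zhang} for all larger fixed thresholds.
For coplanar centres, it replaces the factor $n^{o(1)}$ of~\cite{chanplane} by a polylogarithm.
Its dependence on $\Delta$ has the right form, assuming the Strong Exponential Time Hypothesis (SETH).

\begin{theorem}\label{thm:hard}
Assume SETH and let $\varepsilon>0$.
There is a constant $c$ such that no algorithm decides $\diam(G(P))\le\Delta$ in time $O(n^{2-\varepsilon})$ for all inputs with $\Delta\le2\log\log n+c$.
Consequently, no algorithm for this problem runs in time $n(\log n)^{2^{o(\Delta)}}$ or $2^{2^{o(\Delta)}}n^{2-\varepsilon}$.
\end{theorem}

For a small absolute constant $c_0>0$, Theorem~\ref{thm:diameter} gives time $n^{1+o(1)}$ whenever $\Delta\le c_0\log\log n$.
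The two theorems thus locate the onset of quadratic hardness at $\Delta=\Theta(\log\log n)$.

\paragraph*{Explicit bounds.}
For reachability through $t$ dominance relations, we bound the VC-dimension by
\[
 h_t=2^{39t+6},
\]
in place of $6^{8(2^t-1)}$ in~\cite{zhang}.
The constants $39$ and $44$ are not optimized.
We determine $\log f^*(r)$ up to a constant factor, but not the base of the exponential.

\paragraph*{Proof ideas.}
We use the grid reduction of~\cite{chanspace}, which expresses a short path in $G(P)$ as a chain of dominance relations.
From~\cite{zhang} we take the plan of following groups of points through such a chain, one layer at a time.
There the groups are ordered in two fixed coordinates.
Restoring that order requires a monotone subsequence, so the bound is squared at every layer.

Our invariant is weaker: any two groups are separated in some two coordinates, which may depend on the pair.
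Each group can then be replaced by one corner of its bounding box, and a planar sweep restores the invariant at the cost of a constant factor.
A shattered set of size $2k$ yields two separated families of at most $k$ boxes each, with $2^{-O(t)}k^2$ intersecting pairs.
In three dimensions there can be only $O(k)$ such pairs.
This is the content of Section~\ref{sec:upper}.

The algorithm in Section~\ref{sec:algorithm} does not use VC-dimension.
We attach polylogarithmically many extra coordinates to every point.
For each source we build a small grid, in each column of which reachability is decided by $2^{O(\Delta)}$ comparisons with these coordinates.
Keeping such descriptions in all three directions at once lets us pass from one layer to the next.
The last step, range searching in a dimension that depends on the parameter, was used for distance problems by Cabello and Knauer~\cite{cabello} and for unit squares in~\cite{chanplane}.

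Both lower bounds come from one gadget, given in Section~\ref{sec:lower}.
As in~\cite{bringmann,zhang}, it transports labels along equal-label matchings.
The tree in~\cite{zhang} gives each node its own location, which limits it to $O(r^3)$ leaves.
We place a whole level of a binary tree in a single clique, so the number of leaves doubles at each step.

\section{Reachability through dominance relations}\label{sec:upper}

For $u,w\in\R^3$, we write $u\le w$, and say that $w$ \emph{dominates} $u$, if $u_d\le w_d$ for each coordinate $d\in\{x,y,z\}$.
Boxes and rectangles are products of intervals.

\subsection{Layered systems and separated groups}

A \emph{layered system of length $t$} is given by finite layers $L_0,\ldots,L_t\subset\R^3$ and sign vectors $\sigma_1,\ldots,\sigma_t\in\{-1,1\}^3$.
A point $u\in L_{j-1}$ is a \emph{predecessor} of $w\in L_j$ if $\sigma_{j,d}u_d\le\sigma_{j,d}w_d$ for all $d$.
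A \emph{path} is a sequence of points from consecutive layers, each a predecessor of the next.
We say that $p\in L_0$ \emph{reaches} $s\in L_t$, written $p\leadsto s$, if a path joins them.
When studying a single step, we may reflect coordinates and assume that its relation is $u\le w$.
The definition in~\cite{zhang} also allows strict and trivial comparisons, which we shall not need.

A \emph{group} is a nonempty finite multiset of points, and its size counts multiplicities.
Its \emph{range} in coordinate $d$ is the closed interval from its least to its greatest $d$-coordinate.
Its \emph{bounding box} is the product of its three ranges.
A family of groups is \emph{separated} if any two of them have disjoint ranges in at least two coordinates.
Equivalently, on each of the three coordinate planes, the bounding boxes have pairwise disjoint projections.
Reflections preserve this property.

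We begin with two facts about separated families.
The first will end the argument.

\begin{lemma}[Few intersections]\label{lem:pairs}
Consider two separated families, each of at most $k$ groups.
At most $6k$ pairs, with one group from each family, have intersecting bounding boxes.
\end{lemma}

\begin{proof}
If two boxes intersect, then in each coordinate one of their ranges contains the lower endpoint of the other.
Among three coordinates, the same box plays the containing role at least twice.
Call it $B$, and call the other box $B'$.
On some coordinate plane, the projection of $B$ therefore contains that of the lower corner of $B'$.
Since the family of $B$ is separated, $B'$ and this plane determine $B$.
There are at most $2k$ choices for $B'$ and three for the plane.
\end{proof}

The second fact produces separated families.
Its proof uses the standard sweep of a union of orthants; see, for example,~\cite{kaplan}.

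\begin{lemma}[Single points]\label{lem:points}
Let $o_1,\ldots,o_k$ be points and $W_1,\ldots,W_k$ groups.
Suppose that every point of $W_i$ dominates $o_i$ and no $o_j$ with $j\ne i$.
Then for at least $k/2$ indices $i$ we can choose $W_i'\subseteq W_i$ with $|W_i'|\ge|W_i|/64$, so that the chosen groups are separated.
\end{lemma}

\begin{proof}
We first project along the $z$-axis.
Order the indices by nondecreasing $(o_i)_z$, and let $q_i=[(o_i)_x,\infty)\times[(o_i)_y,\infty)$.
If $j$ comes before $i$ and $w\in W_i$, then $w_z\ge(o_j)_z$, so the projection of $w$ is not in $q_j$.
Hence $W_i$ projects into
\[
 D_i=q_i\setminus\bigcup_{j\text{ before }i}q_j .
\]
The sets $D_i$ are nonempty and pairwise disjoint.

The union of the quadrants before $q_i$ is bounded by a staircase through their minimal apices.
Let $c_i$ be the number of these minimal apices that lie in $q_i$.
Vertical cuts through them divide $D_i$ into at most $c_i+1$ rectangles.
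These apices cease to be minimal once $q_i$ is added, so $\sum_i c_i\le k$.
Thus each $D_i$ is a union of $r_{i,z}$ rectangles, with $\sum_i r_{i,z}\le2k$.

Define $r_{i,x}$ and $r_{i,y}$ by projecting along the other axes.
At least $k/2$ indices satisfy $r_{i,x}+r_{i,y}+r_{i,z}\le12$, and hence $r_{i,x}r_{i,y}r_{i,z}\le64$.
For such an index, classify the points of $W_i$ by the three rectangles containing their projections, and let $W_i'$ be a largest class.
Each projection of the bounding box of $W_i'$ lies in one rectangle belonging to $i$.
Rectangles in the same plane that belong to different indices are disjoint, so the groups $W_i'$ are separated.
\end{proof}

\subsection{The induction on separated groups}

The next lemma extends Lemma~\ref{lem:points} from single points to separated groups.

\begin{lemma}[One step]\label{lem:step}
Let $Q_1,\ldots,Q_k$ be separated groups, and let $W_1,\ldots,W_k$ be groups.
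Suppose that every point of $W_i$ dominates a point of $Q_i$ and no point of any $Q_j$ with $j\ne i$.
Then for at least $k/16$ indices $i$ we can choose $W_i'\subseteq W_i$ with $|W_i'|\ge|W_i|/512$, so that the chosen groups are separated.
\end{lemma}

\begin{proof}
The \emph{type} of $w\in W_i$ is the set of coordinates in which $w$ lies above the range of $Q_i$.
In the other coordinates $w$ lies within that range, because it dominates a point of $Q_i$.
There are eight types.
In each $W_i$, keep only the points of a most frequent type.
Then keep at least $k/8$ indices for which this type is the same set $T$.

Let $o_i$ be the corner of the bounding box of $Q_i$ that is maximal in the coordinates of $T$ and minimal in the others.
Every remaining $w\in W_i$ dominates $o_i$.
We claim that it dominates no $o_j$ with $j\ne i$.

Suppose that $w\ge o_j$, and let $d$ be a coordinate in which $Q_i$ and $Q_j$ have disjoint ranges.
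If $d\in T$, then $w_d\ge(o_j)_d=\max_{q\in Q_j}q_d$.
If $d\notin T$, then $w_d$ lies in the range of $Q_i$ and thus outside the range of $Q_j$.
Since $w_d\ge(o_j)_d$, it lies above that range.
In both cases $w_d\ge q_d$ for all $q\in Q_j$.
By separation, this holds for two coordinates $d$.
Take a point $q\in Q_j$ that minimizes the third coordinate $e$.
Then $q_e\le(o_j)_e\le w_e$, so $w$ dominates $q$, contrary to the hypothesis.

The claim allows us to apply Lemma~\ref{lem:points} to the corners and the remaining points.
The total losses are $8\cdot2$ in the number of indices and $8\cdot64$ in each size.
\end{proof}

\begin{lemma}[Many steps]\label{lem:iterate}
In a layered system of length $t\ge1$, let $p_1,\ldots,p_k\in L_0$, and let $S_1,\ldots,S_k$ be groups of points of $L_t$.
Suppose that every point of $S_i$ is reached by $p_i$ and by no $p_{i'}$ with $i'\ne i$.
Then for at least $16^{-t}k$ indices $i$ we can choose $S_i'\subseteq S_i$ with $|S_i'|\ge512^{-t}|S_i|$, so that the chosen groups are separated.
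\end{lemma}

\begin{proof}
For each member of $S_i$, fix a path to it from $p_i$, and give this path colour $i$.
We discard colours and paths in $t$ rounds.
After round $j$, the points of the surviving paths in $L_j$, grouped by colour, will be separated.

In round $j$, assume that the relation from $L_{j-1}$ to $L_j$ is ordinary dominance.
Let $Q_i$ and $W_i$ be the multisets of points in $L_{j-1}$ and $L_j$, respectively, on the surviving paths of colour $i$.
Each $w\in W_i$ dominates a point of $Q_i$.
It dominates no point of $Q_{i'}$ for $i'\ne i$, since otherwise we could splice two paths and lead $p_{i'}$ to a member of $S_i$.
Apply Lemma~\ref{lem:points} with $o_i=p_i$ if $j=1$, and Lemma~\ref{lem:step} if $j>1$.
Keep the paths corresponding to the chosen points.
Each round keeps at least $1/16$ of the colours, and at least $1/512$ of the paths of every kept colour.
\end{proof}

\subsection{Shattered starting points}

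\begin{theorem}\label{thm:layered}
In a layered system of length $t\ge1$, the sets $\{p\in L_0:p\leadsto s\}$, for $s\in L_t$, form a family of VC-dimension at most $h_t=2^{39t+6}$.
\end{theorem}

\begin{proof}
Suppose that $2k$ points $p_1,\ldots,p_k,p'_1,\ldots,p'_k$ are shattered.
For $a,b\in[k]$, choose $s_{ab}\in L_t$ that is reached by $p_a$ and $p'_b$ and by none of the other $2k-2$ points.
We view these endpoints as a $k\times k$ array.
Put $\gamma=16^{-t}512^{-t}=2^{-13t}$.

Apply Lemma~\ref{lem:iterate} to $p_1,\ldots,p_k$, with the rows as groups.
It selects a set $\Omega$ of at least $\gamma k^2$ entries whose nonempty rows form a separated family.
Call a column \emph{heavy} if it contains at least $\gamma k/2$ entries of $\Omega$.
The other columns contain at most $\gamma k^2/2$ entries of $\Omega$ in total, so at least $\gamma k/2$ columns are heavy.

Apply Lemma~\ref{lem:iterate} again, now to the points $p'_b$ of the heavy columns, with the entries of $\Omega$ in column $b$ as the group of $p'_b$.
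This gives a second separated family, with at least
\[
 \Bigl(16^{-t}\,\frac{\gamma k}2\Bigr)\Bigl(512^{-t}\,\frac{\gamma k}2\Bigr)=\frac{\gamma^3k^2}4
\]
entries in total.
Each such entry $s_{ab}$ lies both in the bounding box of row $a$ of the first family and in that of column $b$ of the second.
Lemma~\ref{lem:pairs} gives $\gamma^3k^2/4\le6k$, that is, $k\le24\cdot2^{39t}$.
The VC-dimension is therefore at most $48\cdot2^{39t}+1\le h_t$.
\end{proof}

\subsection{Unit-cube neighbourhoods}

We recall the grid reduction of~\cite{chanspace,zhang} in the form that we need.
A \emph{cell} is a set $\alpha+[0,1)^3$ with $\alpha\in\mathbb Z^3$, and we identify it with $\alpha$.
A \emph{cell path} of length $r$ is a sequence $\alpha_0,\ldots,\alpha_r$ with $\|\alpha_j-\alpha_{j-1}\|_\infty\le1$ for all $j$.
Exactly $27^r$ cell paths of length $r$ have a given cell in a given position.

\begin{lemma}[Cell paths]\label{lem:cells}
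Each cell path defines a layered system in which $L_j$ is a translate of $P\cap\alpha_j$.
Moreover, $p\in N^r[s]$ if and only if $p\leadsto s$ in the system of some cell path of length $r$ from the cell of $p$ to the cell of $s$.
\end{lemma}

\begin{proof}
Let $m_{j,d}$ count the indices $1\le i\le j$ with $\alpha_{i,d}=\alpha_{i-1,d}$, and put $L_j=(P\cap\alpha_j)-\alpha_j+m_j$.
Set $\sigma_{j,d}=-1$ if $\alpha_{j,d}=\alpha_{j-1,d}+1$, and $\sigma_{j,d}=1$ otherwise.
Take centres in $\alpha_{j-1}$ and $\alpha_j$ whose $d$-coordinates have fractional parts $u$ and $u'$.
If the cell index increases, these coordinates differ by at most one exactly when $u\ge u'$.
If it decreases, the condition is $u\le u'$.
If it is unchanged, there is no condition, and the layered comparison $u\le u'+1$ also always holds.
Hence two points of consecutive layers are related exactly when their centres are equal or adjacent.
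Finally, $p\in N^r[s]$ means that $p$ and $s$ are joined by a sequence of $r$ steps between equal or adjacent centres, and the cells of such a sequence form a cell path.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:vc}]
We count traces as in~\cite{zhang}.
By the Sauer--Shelah lemma~\cite{sauer,shelah}, a family of VC-dimension at most $h$ has at most $(m+1)^h$ traces on $m$ elements.
Let $X$ be a shattered set of $m\ge1$ vertices.
For $v$ in a fixed cell, $N^r[v]\cap X$ is a union of $27^r$ sets, one for each cell path ending in that cell.
By Theorem~\ref{thm:layered}, each of these sets takes at most $(m+1)^{h_r}$ values as $v$ varies.

Fix $x\in X$.
All $2^{m-1}$ traces containing $x$ come from vertices in the $(2r+1)^3\le2^{5r}$ cells nearest to $x$.
Therefore
\[
 2^m\le2^{5r+1}(m+1)^{27^rh_r}\le(m+1)^e,
 \qquad\text{where } e=27^rh_r+5r+1.
\]
It follows that $m=O(e\log e)=O(r\,27^r2^{39r})=O(2^{44r})$.
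\end{proof}

\section{A near-linear algorithm for every fixed diameter threshold}\label{sec:algorithm}

We first work in one layered system, with at most $2^\ell$ points in total, where $\ell\ge2$.
Replace each coordinate by its rank among the values on that axis, giving equal values equal ranks.
All coordinates now lie in $U=\{0,\ldots,2^\ell-1\}$, and no relation has changed.
The \emph{dyadic interval} of level $i$ and index $a$ is $\{x\in U:\lfloor x/2^i\rfloor=a\}$, where $0\le i\le\ell$.
Every interval of $U$ splits into at most $2\ell$ dyadic intervals.
We reflect an axis by $x\mapsto2^\ell-1-x$.

\paragraph*{Descriptions.}
A \emph{key} on a layer $L$ is a function $g$ from $L$ to a linearly ordered set.
A \emph{test} is a pair $(g,\theta)$, and a point $w$ \emph{passes} it if $g(w)\ge\theta$.
A \emph{grid} consists of a partition of each of the three axes into intervals.
Its \emph{size} is the largest number of intervals on an axis.
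A \emph{$z$-column} is a set $I\times I'\times U$, where $I$ and $I'$ are grid intervals on the $x$- and $y$-axes.
We define $x$-columns and $y$-columns in the same way.

A \emph{description} of $X\subseteq L$ is a grid together with a list of tests for every column, in each of the three directions.
We require that a point of $L$ in a column belongs to $X$ if and only if it passes at least one test in that column's list.
The \emph{width} of the description is the maximum length of a list.
If we refine the grid and let each column inherit its list, we still have a description of $X$.

The essential feature of the next lemma is that the new keys do not depend on $X$.

\begin{lemma}[Propagating descriptions]\label{lem:propagate}
Let $L,L'$ be consecutive layers, and let $\mathcal G$ be a set of keys on $L$.
There is a set $\mathcal G'$ of at most $9(\ell+1)^2|\mathcal G|+3$ keys on $L'$ with the following property.
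If $X\subseteq L$ has a description of size $M$ and width $C$ with keys from $\mathcal G$, then
\[
 Y=\{w\in L':\text{$w$ has a predecessor in $X$}\}
\]
has a description of size at most $3(2\ell M)^3$ and width at most $3C+1$ with keys from $\mathcal G'$.
\end{lemma}

\begin{proof}
Assume that the relation is ordinary dominance.

\medskip\noindent\textbf{The new keys.}
Choose $g\in\mathcal G$, a direction, and a level for each of the other two axes.
For example, choose direction $y$, level $i$ on the $x$-axis, and level $i'$ on the $z$-axis.
For $w\in L'$, define
\[
 \widehat g(w)=\max\bigl\{g(u):u\in L,\ u\le w,\
 \lfloor u_x/2^i\rfloor=\lfloor w_x/2^i\rfloor,\
 \lfloor u_z/2^{i'}\rfloor=\lfloor w_z/2^{i'}\rfloor\bigr\}.
\]
The maximum of the empty set is a new least element.
Put into $\mathcal G'$ the key $\widehat g$ and the two lexicographically ordered keys
\begin{equation}\label{eq:lex}
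 \bigl(\lfloor w_x/2^i\rfloor,\ \widehat g(w)\bigr)
 \qquad\text{and}\qquad
 \bigl(\lfloor w_z/2^{i'}\rfloor,\ \widehat g(w)\bigr).
\end{equation}
Do this for all $3(\ell+1)^2|\mathcal G|$ choices, and add the three coordinates as keys.

Refine the given grid so that all its intervals are dyadic.
We call the result the \emph{old} grid; its size is at most $\overline M=2\ell M$.
For an old column $\Gamma$, write $g^\Gamma$ for the key $\widehat g$ with the direction and levels of $\Gamma$.
By construction, for every $w\in L'\cap\Gamma$,
\begin{equation}\label{eq:column}
 \begin{aligned}
 &w\text{ has a predecessor in }X\cap\Gamma\\
 &\qquad\iff\ g^\Gamma(w)\ge\theta\text{ for some test $(g,\theta)$ in the list of $\Gamma$}.
 \end{aligned}
\end{equation}

\noindent\textbf{The new lists.}
We treat the $z$-columns, as the other directions are symmetric.
Fix an old column $\Gamma=I\times I'\times U$, and put $a=\min I$ and $b=\min I'$.
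A predecessor $u\in X$ of a point $w\in L'\cap\Gamma$ is of one of four kinds, according to whether $u_x\in I$ or $u_x<a$, and whether $u_y\in I'$ or $u_y<b$.
For each kind we give tests with two properties.
Every $w$ with a predecessor of that kind passes one of them, and every $w$ that passes one of them lies in $Y$.

\smallskip\noindent\emph{Kind 1: $u_x\in I$ and $u_y\in I'$.}
Use the at most $C$ tests $(g^\Gamma,\theta)$ of~\eqref{eq:column}.

\smallskip\noindent\emph{Kind 2: $u_x<a$ and $u_y<b$.}
If $X$ has such points, let $\zeta$ be their least $z$-coordinate.
Then $w$ has a predecessor of this kind exactly when $w_z\ge\zeta$, which is a single test.

\smallskip\noindent\emph{Kind 3: $u_x\in I$ and $u_y<b$.}
For each old interval $J$ on the $z$-axis, let
\[
 \xi_J=\min\{u_x:u\in X,\ u_x\in I,\ u_y<b,\ u_z\in J\},
\]
with $\xi_J=\infty$ if there is no such point.
Cut $I$ immediately before each finite value $\xi_J$, and consider the points $w\in L'\cap\Gamma$ with $w_x$ in one fixed piece.
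The set of intervals $J$ with $\xi_J\le w_x$ is the same for all of them.
If it is empty, none of them has a predecessor of this kind, and we add no test.

Otherwise, let $J$ be the lowest such interval, with level $i'$ and index $c$.
Let $\Lambda$ be the old $y$-column $I\times U\times J$.
For every $(g,\theta)$ in the list of $\Lambda$, add the test
\begin{equation}\label{eq:test}
 \bigl(\lfloor w_z/2^{i'}\rfloor,\ g^\Lambda(w)\bigr)\ge(c,\theta).
\end{equation}
Its key is of the form~\eqref{eq:lex}.
At least one test is added, because $\Lambda$ contains a point of $X$.
We verify the two properties according to the position of $w_z$.
\begin{itemize}
\item If $w_z$ is below $J$, then $w$ fails all these tests.
By the choice of $J$, it has no predecessor of kind~3.
\item If $w_z$ is above $J$, then $w$ passes all these tests.
It dominates the point attaining $\xi_J$, since $\xi_J\le w_x$ and $b\le w_y$.
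Hence $w\in Y$.
\item If $w_z\in J$, then $w\in\Lambda$.
By~\eqref{eq:column}, it passes one of the tests exactly when it has a predecessor in $X\cap\Lambda$.
This implies $w\in Y$.
Conversely, by the choice of $J$, any predecessor of kind~3 has its $z$-coordinate in $J$, and so lies in $X\cap\Lambda$.
\end{itemize}

\noindent\emph{Kind 4: $u_x<a$ and $u_y\in I'$.}
Proceed as for kind~3 with $x$ and $y$ exchanged.
This cuts $I'$ and uses the lists of old $x$-columns.

\medskip\noindent\textbf{The new grid.}
Refine the old grid by all cuts made for all old columns in all three directions.
A new column lies in one old column and is not split by any of its cuts.
The tests above give it a correct list of length at most $3C+1$.
Each axis is cut by columns of two directions.
There are at most $\overline M^2$ columns per direction, and each makes at most $\overline M$ cuts on that axis.
The new size is thus at most $\overline M+2\overline M^3\le3\overline M^3$.
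\end{proof}

\begin{theorem}\label{thm:describe}
Consider a layered system of length $t\ge1$ with $N\le2^\ell$ points.
There is a set of $\ell^{O(t)}$ keys on $L_t$ with which every set $\{s\in L_t:p\leadsto s\}$, for $p\in L_0$, has a description of size $\ell^{O(3^t)}$ and width less than $3^t$.
The keys and all these descriptions can be computed in time $N\ell^{O(3^t)}$.
\end{theorem}

\begin{proof}
After reflection, $p$ reaches the points $w\in L_1$ with $w\ge p$.
This set has a description of size at most two and width one, with the three coordinates as keys.
Indeed, cut each axis just before the coordinate of $p$.
Give the test $w_z\ge p_z$ to the $z$-column containing $p$ and an empty list to the other $z$-columns, and treat the other directions alike.

Now apply Lemma~\ref{lem:propagate} to each further step.
The number of keys grows by a factor $O(\ell^2)$ per step.
The width after $j$ steps is at most $(3^j-1)/2$.
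The sizes satisfy $M_{j+1}\le24\ell^3M_j^3\le\ell^8M_j^3$, which gives $M_t=\ell^{O(3^t)}$.
Every value used in the proof of the lemma is obtained by orthogonal range queries in at most four dimensions.
Appendix~\ref{ap:range} lists these queries and proves the time bound.
\end{proof}

\paragraph*{From descriptions to neighbourhood sizes.}
We now prove Theorem~\ref{thm:diameter}.
We may assume that $\Delta\le n$.
On each axis, sort the coordinates, move the least to zero, and shorten every gap longer than two to length two.
This does not change $G(P)$.
All coordinates now lie in $[0,2n]$, so binary search assigns the points to cells.

Enumerate the cell paths of length $\Delta$ all of whose cells meet $P$.
Apply Theorem~\ref{thm:describe} to the system of each path, with $\ell=O(\log n)$.
Every cell occurs at most $(\Delta+1)27^\Delta$ times in these paths, so the systems have $n2^{O(\Delta)}$ points in total.

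Fix cells $\alpha$ and $\beta$ joined by one of these paths.
Let $\mathcal G$ collect the final keys of all paths from $\alpha$ to $\beta$, viewed as functions on $P\cap\beta$.
Then $|\mathcal G|=\ell^{O(\Delta)}$.
For $p\in P\cap\alpha$, Lemma~\ref{lem:cells} expresses $N^\Delta[p]\cap\beta$ as a union of at most $27^\Delta$ described sets.
The last layers of these systems all order $P\cap\beta$ in the same way on each axis, so we can overlay the grids.
The overlay has $\ell^{2^{O(\Delta)}}$ columns in direction $z$.
Within each of them, a point belongs to $N^\Delta[p]$ exactly when it passes one of at most $K=81^\Delta$ tests.

Consider one such column, with tests $(g_1,\theta_1),\ldots,(g_j,\theta_j)$, where $j\le K$.
The points of $P\cap\beta$ in this column and outside $N^\Delta[p]$ are those for which
\[
 \bigl(w_x,\ w_y,\ g_1(w),\ldots,g_j(w)\bigr)
\]
lies in a certain box.
We count them by one orthogonal range query in dimension $j+2$.
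To support all these queries, build a range tree on $P\cap\beta$ for every sequence of at most $K$ keys from $\mathcal G$.
Summing over the columns gives $|N^\Delta[p]\cap\beta|$, and summing over $\beta$ gives $|N^\Delta[p]|$.

\paragraph*{Running time.}
For each pair $\alpha,\beta$ we build at most $(|\mathcal G|+1)^K=\ell^{2^{O(\Delta)}}$ trees.
By Lemma~\ref{lem:range}, each costs $\ell^{O(K)}$ time per point and per query.
Each cell occurs in at most $2(2\Delta+1)^3$ pairs.
Together with the time for the descriptions, the total is $n\ell^{2^{O(\Delta)}}$.
The diameter is at most $\Delta$ exactly when all computed sizes equal $n$.
This proves Theorem~\ref{thm:diameter}.

\section{An exponential lower bound}\label{sec:lower}

Write $\one=(1,1,1)$.
We use point sets divided into layers $C_j$, where $C_j$ lies within $\ell_\infty$-distance $3/16$ of $j\one$.
In the unit-cube graph of such a set, each layer is a clique, and all other edges join consecutive layers.
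Thus two vertices of $C_i$ and $C_j$ are at distance at least $|i-j|$, and a path of exactly that length advances by one layer at every step.

\begin{lemma}[Binary tree gadget]\label{lem:gadget}
Let $k=2^h$ with $h\ge1$, and let $A_1,\ldots,A_m\subseteq[k]$.
With $O(km)$ arithmetic operations, we can construct $O(km)$ centres, with coordinates in $\frac1{32km}\mathbb Z$, forming layers $C_0,\ldots,C_{h+1}$ with the following properties.
\begin{enumerate}
\item Each $C_j$ lies within $\ell_\infty$-distance $1/16$ of $j\one$.
\item The end layers $C_0=\{x_1,\ldots,x_k\}$ and $C_{h+1}=\{s_1,\ldots,s_m\}$ are arithmetic progressions, listed in order, that depend only on $k$ and $m$.
\item A path of length $h+1$ joins $x_i$ to $s_a$ if and only if $i\in A_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Halving $[k]$ repeatedly gives a binary tree of intervals, which we call \emph{blocks}.
For a block $I=\{l,\ldots,u\}$, a label $a\in[m]$, and $i\in[k]$, define
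\[
 v(I,a)=(mu-a,\ -ml-a,\ a),
 \qquad
 y_i=(mi-m,\ -mi-m,\ 0).
\]
Put
\[
 V_0=\{y_i:i\in[k]\},\qquad
 V_1=\{v(\{i\},a):i\in A_a\},
\]
and $V_{j+1}=\{v(I,a):|I|=2^j,\ a\in[m]\}$ for $1\le j\le h$.
Within each set the listed points are distinct.

We determine the dominance relations between consecutive sets.
The inequality $y_i\le v(\{i'\},a)$ says that $m|i-i'|\le m-a$, and so holds exactly when $i=i'$.
Next let $I'=\{l',\ldots,u'\}$ and $I=\{l,\ldots,u\}$ be blocks with $|I|=2|I'|$.
The inequality $v(I',a')\le v(I,a)$ says that
\[
 m(u'-u)\le a'-a,\qquad m(l-l')\le a'-a,\qquad a'\le a.
\]
Since $|a'-a|<m$, the first two conditions force $I'\subseteq I$.
Then $I'$ is a half of $I$, so $u'=u$ or $l'=l$.
Either equality gives $a'\ge a$, and hence $a'=a$.
Conversely, all three conditions hold when $I'\subseteq I$ and $a'=a$.
A dominance chain through $V_0,\ldots,V_{h+1}$ therefore climbs the tree while keeping its label.
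Such a chain leads from $y_i$ to $v([k],a)$ exactly when $v(\{i\},a)$ is present, that is, when $i\in A_a$.

All coordinates have absolute value at most $2km$.
Put $\delta=1/(32km)$ and $C_j=j\one-\delta V_j$, and let $x_i$ and $s_a$ be the images of $y_i$ and $v([k],a)$.
The first two properties follow from the formulas.
For $w\in V_j$ and $w'\in V_{j+1}$, the corresponding centres differ by $\one-\delta(w'-w)$.
This vector has positive coordinates, so the centres are adjacent exactly when $w\le w'$.
This proves the third property.
\end{proof}

\paragraph*{Joining two gadgets.}
Take two gadgets with the same $k$ and $m$.
Reflect the second through the midpoint of one of its end layers.
By the second property, this maps that layer onto the same layer of the first gadget, in reverse order.
The union has $2h+3$ layers, which lie within distance $3/16$ of consecutive multiples of $\one$.
The reflection preserves all adjacencies within the second gadget.
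Outside the shared layer, no edge joins the two gadgets.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:vc}]
For $r=1$, take a path on three vertices and an isolated vertex; the two ends of the path are shattered.
For $r\ge2$, put $h=r-1$, $k=2^h$, and $m=4^k$.
Let $(A_a,B_a)$, for $a\in[m]$, run through all pairs of subsets of $[k]$.
Build gadgets for the lists $A_1,\ldots,A_m$ and $B_m,\ldots,B_1$, and join them along $C_{h+1}$.
Let $x_i$ and $x_i'$ be the vertices of the two outer layers.
A path of length at most $r$ from $s_a$ to an outer layer stays in one gadget.
Hence $N^r[s_a]$ contains $x_i$ exactly when $i\in A_a$, and $x_i'$ exactly when $i\in B_a$.
The $2k=2^r$ outer vertices are shattered.
\end{proof}

\paragraph*{Hardness of the diameter problem.}
Joining the gadgets at their other ends gives a geometric version of the reduction of Roditty and Vassilevska Williams~\cite{roditty}.
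We use the following theorem of Williams~\cite{williams}.
Under SETH, for every $\varepsilon>0$ there is a constant $c$ for which no $O(m^{2-\varepsilon})$-time algorithm solves this problem: given two lists of $m$ subsets of a universe of size $c\log m$, decide whether some set of the first list is disjoint from some set of the second.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take such an instance, with the constant $c$ that corresponds to $\varepsilon/2$.
We may assume that no set is empty.
Enlarge the universe to $[k]$, where $k=2^h=O(\log m)$ and $h\ge1$, and append the set $[k]$ to both lists.
This does not change the answer.
Denote the lists by $(A_a)$ and $(B_b)$.
Build a gadget for each, reversing the order of $[k]$ in the second, and join them along $C_0$.
Put $\Delta=2h+2$, so that there are $\Delta+1$ layers.

The outer layers consist of vertices $s_a$ and $s'_b$.
A path of length at most $\Delta$ between them advances at every step and passes through some $x_i$.
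By Lemma~\ref{lem:gadget}, it exists exactly when $A_a\cap B_b\ne\varnothing$.
In particular, because of the appended sets, every outer vertex starts a path that crosses all layers.

All other pairs are at distance at most $\Delta$.
If their layers differ by at most $\Delta-2$, enter a crossing path by one clique edge, follow it, and leave it by another.
If their layers differ by $\Delta-1$, one of the two vertices is outer.
Follow its crossing path and finish with one clique edge.
Thus the diameter is at most $\Delta$ if and only if there is no disjoint pair.

The construction has $n$ cubes, with $m\le n=O(m\log m)$ and coordinates of $O(\log n)$ bits.
Its threshold is $\Delta\le2\log\log n+O(1)$, where the constant depends only on $\varepsilon$.
An $O(n^{2-\varepsilon})$-time algorithm would therefore solve the instance in time $O(m^{2-\varepsilon/2})$, contradicting SETH.
For the last assertion, note that $\Delta=O(\log\log n)$ implies $2^{o(\Delta)}=(\log n)^{o(1)}$.
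Both $(\log n)^{2^{o(\Delta)}}$ and $2^{2^{o(\Delta)}}$ are then $n^{o(1)}$.
\end{proof}

\section{Conclusion}

The VC-dimension of radius-$r$ neighbourhoods in three-dimensional unit-cube graphs is singly exponential in $r$.
Every fixed diameter threshold can be decided in near-linear time, and under SETH quadratic hardness begins at thresholds of order $\log\log n$.
Two questions remain.
Our bounds place the base of the exponential growth of $f^*(r)$ between $2$ and $2^{44}$, and we do not know its value.
We also do not know whether a running time $F(\Delta)\,n\log^{O(1)}n$ is possible, with a power of the logarithm that is independent of $\Delta$.

\appendix
\section{Range searching for the diameter algorithm}\label{ap:range}

We use range trees~\cite[Chapter~5]{deberg}.
Since our dimension grows with $\Delta$, we record how the bounds depend on it.

\begin{lemma}\label{lem:range}
Let $\ell\ge2$.
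Consider $N\le2^\ell$ weighted points, each with $D$ coordinates from linearly ordered sets.
After $N\ell^{O(D)}$ operations, we can find the number of points in any query box, and their least and greatest weight, in $\ell^{O(D)}$ operations.
The sides of the box may be open, closed, or unbounded.
\end{lemma}

\begin{proof}
For $D=0$, store the three answers.
For $D>0$, sort the points by their first coordinate and build a balanced binary tree on this order.
At each node, store the $(D-1)$-dimensional structure for the points below it.
A point lies below at most $\ell+1$ nodes.
A query interval selects consecutive points, which binary search finds and at most $2\ell$ nodes partition.
Each dimension thus multiplies the construction and query costs by $O(\ell)$.
\end{proof}

\begin{proof}[Proof of the time bound in Theorem~\ref{thm:describe}]
By~\eqref{eq:lex}, every key value is a tuple of $O(t)$ integers and special least elements.
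Two values can be compared in time $O(t)$, which the final bound absorbs.
Consider one application of Lemma~\ref{lem:propagate}.

For each $g\in\mathcal G$, build a three-dimensional structure on $L$ with weights $g(u)$.
The conditions on $u$ in the definition of $\widehat g(w)$ describe a box, so $\widehat g(w)$ is the answer to one query.
All new keys are therefore computed in time $N\ell^{O(t)}$.

For each $g\in\mathcal G$, also build three structures on the points $(u_x,u_y,u_z,g(u))$ with $u\in L$, weighted by the three coordinates respectively.
They are shared by all sources.
Now fix a source, with its description of $X$ on the old grid, of size $\overline M$ and width $C$.
The set defining $\xi_J$ lies in one old $y$-column.
It is the union, over the tests $(g,\theta)$ of that column, of the points in a box that satisfy $g(u)\ge\theta$.
Hence $\xi_J$ is the minimum of at most $C$ query answers.
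In the same way, the set defining $\zeta$ is covered by at most $\overline M^2$ old $z$-columns, so $\zeta$ requires at most $C\overline M^2$ queries.
The other kinds and directions are symmetric.

Once these values are known, we sort the cuts and write the list of each new column.
This takes time polynomial in $\overline M$, $C$, and $\ell$.
Since $\overline M=\ell^{O(3^t)}$ and $C<3^t$, one step costs $\ell^{O(3^t)}$ per source.
There are at most $N$ sources and $t$ steps, which gives the stated bound.
\end{proof}

\end{document}
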